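\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{re}[thm]{Remark}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\R}{\mathbb R}
\newcommand{\Mp}{\mathcal M^+}
\newcommand{\Mm}{\mathcal M^-}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[$W^{2,p}$ Estimates on Arbitrary Open Sets]{$W^{2,p}$ Estimates for Fully Nonlinear Elliptic Equations on Arbitrary Open Sets and on Convex Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a solution of a convex fully nonlinear uniformly elliptic equation is of class $W^{2,p}$ up to the boundary as soon as it lies between two $W^{2,p}$ functions with the same boundary values. The bounded open set is arbitrary, and convexity of the operator is needed only for the interior estimate. The same method gives the $W^{2,2}$ estimate on every bounded convex domain, with no Cordes condition, and the $W^{2,p}$ estimate on $C^{1,\alpha}$ domains for $\alpha>1-1/p$. For $p>n$, a Lipschitz domain admits the $W^{2,p}$ estimate for all convex operators if and only if its boundary is of class $W^{2-1/p,p}$.
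\end{abstract}

\maketitle

\section{Introduction}

This paper studies when the interior $W^{2,p}$ estimate for
\begin{equation}\label{eq}
F(D^2u,x)=f(x)\quad\text{in }\Omega
\end{equation}
extends up to the boundary of a bounded open set $\Omega\subset\R^n$, $n\ge2$. Our main result is that no regularity of $\partial\Omega$ is required: it is enough that $u$ has barriers of class $W^{2,p}$.

Let $\mathcal M^\pm$ be the Pucci operators with constants $0<\lambda\le\Lambda$. Let $p_0=p_0(n,\Lambda/\lambda)\in[n/2,n)$ be Escauriaza's exponent \cite{E}, above which the maximum principle and the interior estimates hold with right-hand side in $L^p$. If $\lambda=\Lambda$, then $p_0=n/2$. Throughout, $p_0<p<\infty$ and $f\in L^p(\Omega)$. A \emph{solution} is a function $u\in W^{2,p}_{\rm loc}(\Omega)\cap C(\bar\Omega)$ that satisfies \eqref{eq} almost everywhere. We assume the following.

\smallskip
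\noindent(F1) $F$ is measurable in $x$, $F(0,x)=0$, and
\[
\Mm(M-M')\le F(M,x)-F(M',x)\le\Mp(M-M').
\]
(F2) There is $R_0\in(0,\infty]$ such that every ball $B$ of radius at most $R_0$ has an operator $F_B=F_B(M)$ satisfying (F1) and
\[
\int_{B\cap\Omega}\ \sup_{M\ne0}\frac{|F(M,x)-F_B(M)|}{|M|}\,dx\le\delta|B|.
\]
Here $\delta=\delta(n,\lambda,\Lambda,p)>0$ is the small constant of Lemma \ref{flat}.

\smallskip
\noindent(F3) There is $c_e$ such that, for all $B_r(x)\subset\Omega$ and $w\in W^{2,p}(B_r(x))$,
\[
\|D^2w\|_{L^p(B_{r/2}(x))}\le c_e\left(r^{n/p-2}\|w\|_{L^\infty(B_r(x))}+\|F(D^2w,\cdot)\|_{L^p(B_r(x))}\right).
\]

A constant is called \emph{structural} if it depends only on $n,\lambda,\Lambda,p,c_e$ and $\max\{1,\diam\Omega/R_0\}$. We call $F$ a \emph{Bellman operator} if it satisfies (F1), is convex or concave in $M$, and obeys $|F(M,x)-F(M,y)|\le\omega(|x-y|)|M|$ for a modulus of continuity $\omega$. Bellman operators satisfy (F2) and (F3), and their $L^p$-viscosity solutions belong to $W^{2,p}_{\rm loc}$ \cite{C,E,CCKS,W}. For a Bellman operator independent of $x$, structural constants depend only on $n,\lambda,\Lambda$ and $p$. Linear operators with VMO coefficients also satisfy (F2) and (F3) \cite{CFL}.

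\begin{thm}\label{main}
Let $\Omega$ be any bounded open set, let $F$ satisfy (F1)--(F3), and let $u$ be a solution of \eqref{eq}. Suppose that $\underline u,\overline u\in W^{2,p}(\Omega)\cap C(\bar\Omega)$ satisfy
\[
\underline u\le u\le\overline u\quad\text{in }\Omega,\qquad \underline u=\overline u\quad\text{on }\partial\Omega .
\]
Then $u\in W^{2,p}(\Omega)$ and
\begin{equation}\label{mainest}
\|D^2u\|_{L^p(\Omega)}\le C\left(\|f\|_{L^p(\Omega)}+\|D^2\underline u\|_{L^p(\Omega)}+\|D^2\overline u\|_{L^p(\Omega)}\right),
\end{equation}
where $C$ is structural.
\end{thm}

This gives a criterion for solvability in $W^{2,p}$, and shows that the Pucci operator is the worst operator on every open set.

\begin{cor}\label{perron}
Let $\Omega$ be any bounded open set and let $F$ be a Bellman operator. Put $X=W^{2,p}(\Omega)\cap C(\bar\Omega)$.

$(i)$ Let $g\in C(\partial\Omega)$. Equation \eqref{eq} has a solution in $X$ with boundary values $g$ if and only if it has a subsolution and a supersolution in $X$ with boundary values $g$.

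$(ii)$ Suppose that $v\in X$ satisfies $\Mp(D^2v)\le-|f|$ in $\Omega$ and $v=0$ on $\partial\Omega$. Then \eqref{eq} has a solution $u\in X$ vanishing on $\partial\Omega$, and $\|D^2u\|_{L^p(\Omega)}\le C\|D^2v\|_{L^p(\Omega)}$, where $C$ is structural.
\end{cor}

For example, let $p>n/2$ and suppose that $\Delta v=-1$, $v|_{\partial\Omega}=0$ has a solution in $X$. Then the same is true for every bounded right-hand side.

Our second theorem is a nonlinear version of the Kadlec--Miranda--Talenti inequality.

\begin{thm}\label{convex}
Let $\Omega$ be any bounded convex domain, let $p>\max\{2,p_0\}$, and let $F$ satisfy (F1)--(F3). If $u$ is a solution of \eqref{eq} and $u=g$ on $\partial\Omega$ with $g\in W^{2,p}(\Omega)$, then $u\in W^{2,2}(\Omega)$ and
\begin{equation}\label{convexest}
\|D^2u\|_{L^2(\Omega)}\le C|\Omega|^{\frac12-\frac1p}\left(\|f\|_{L^p(\Omega)}+\|D^2g\|_{L^p(\Omega)}\right),
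\end{equation}
where $C$ is structural. In particular, if $F=F(M)$ is convex or concave, then $C$ does not depend on $\Omega$.
\end{thm}

The third theorem identifies the smoothness of the boundary that is needed to keep the exponent $p$.

\begin{thm}\label{smooth}
Let $\Omega$ be a bounded Lipschitz domain.

$(i)$ Suppose that $\partial\Omega\in C^{1,\alpha}$ with $1-1/p<\alpha\le1$, or that $p>n$ and $\partial\Omega\in W^{2-1/p,p}$. Let $F$ satisfy (F1)--(F3). If $u$ is a solution of \eqref{eq} and $u=g$ on $\partial\Omega$ with $g\in W^{2,p}(\Omega)$, then
\begin{equation}\label{smoothest}
\|u\|_{W^{2,p}(\Omega)}\le C\left(\|f\|_{L^p(\Omega)}+\|g\|_{W^{2,p}(\Omega)}\right),
\end{equation}
where $C$ depends on $n,\lambda,\Lambda,p,c_e,R_0$ and $\Omega$.

$(ii)$ Let $p>n$, and let $\Lambda/\lambda$ be large enough in terms of $n$, $p$ and the Lipschitz constant of $\Omega$. If the solution of $\Mp(D^2U)=-1$ in $\Omega$, $U=0$ on $\partial\Omega$, belongs to $W^{2,p}(\Omega)$, then $\partial\Omega\in W^{2-1/p,p}$.
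\end{thm}

\begin{re}
$(i)$ For Bellman operators, the solutions in Theorems \ref{convex} and \ref{smooth} exist and are unique, by \cite{CKLS} and interior regularity.

$(ii)$ If $n\ge3$, Theorem \ref{convex} applies with $p=n$ for all ellipticity constants. No smaller $p$ has this property, and the exponent $2$ on the left of \eqref{convexest} cannot be raised. See Remark \ref{sharp}.

$(iii)$ We do not treat lower order terms. Nor do we treat the range $1<p\le p_0$, which is meaningful for linear equations.
\end{re}

Interior $W^{2,p}$ estimates are due to Calder\'on and Zygmund \cite{CZ} for Poisson's equation, and to Caffarelli \cite{C} and Escauriaza \cite{E} for fully nonlinear equations. Winter \cite{W} extended the nonlinear estimates to the boundary of $C^{1,1}$ domains. For linear equations, Maz'ya and Shaposhnikova \cite[Chapter 14]{MS} showed that a Sobolev multiplier condition on $\partial\Omega$ is enough. It reduces to $\partial\Omega\in W^{2-1/p,p}$ for $p>n$. It holds for $C^{1,\alpha}$ domains with $\alpha>1-1/p$, and this range of $\alpha$ is optimal.

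Our starting point is the paper of Li, Li and Zhang \cite{LLZ}, who proposed to obtain boundary estimates by summing interior estimates over a Whitney decomposition. They recovered the linear $C^{1,\alpha}$ result in this way, using superposition. For fully nonlinear equations, their Theorem 5.1 reaches the exponent $p$ only if the solution is already known to be $C^{1,\alpha_0}$ at the boundary with $\alpha_0>1-1/p$. For general $f\in L^p$ one has at best $\alpha_0=1-n/p$. Their argument then requires $p>n$ and yields $W^{2,q}$ only for $q<p/n$. Theorem \ref{smooth} removes this loss. Later uses of the Whitney method include $W^{2,\delta}$ estimates with $\delta<1$ (see \cite{DL} and its references) and linear mixed problems \cite{KL}.

On convex domains, the $W^{2,2}$ estimate for the Laplacian is due to Kadlec \cite{Ka}; see \cite{Gr}, and \cite{A,Fr} for $1<p\le2$. The classical proof is an integration by parts. It extends to operators that satisfy the Cordes condition \cite{T}, and this is the basis of the $W^{2,2}$ theory of Bellman equations of Smears and S\"uli \cite{SmS}. For $n\ge3$ that condition restricts $\Lambda/\lambda$. Linear equations on polyhedra are treated in \cite{QT}. We know of no earlier $W^{2,2}$ estimate for fully nonlinear equations on general convex domains without a condition of Cordes type.

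In the classical theory on smooth domains, a subsolution can replace curvature assumptions on the boundary \cite{Gu}. In Theorem \ref{main} the barriers also replace the smoothness of the boundary. To our knowledge this is new even for the Laplacian.

Let us explain the proof when $f=0$. Cover $\Omega$ by Whitney balls, at distances $d_k$ from $\partial\Omega$. Let $E_k$ be the distance of $u$ from affine functions on the part of $\Omega$ that is near the $k$th ball and visible from it. As in \cite{LLZ}, the interior estimate gives
\[
\int_\Omega|D^2u|^p\le C\sum_kd_k^{n-2p}E_k^p .
\]
We do not bound each $E_k$ separately. We compare it with the same quantity for a larger ball. Suppose that $|u|\le v$, where $v$ vanishes on $\partial\Omega$ and is within $\eps_k$ of an affine function near the $k$th ball. If the slope of that function is small, then $E_k\le C\eps_k$. Otherwise the positivity of $v$ forces $\Omega$ to contain a large half ball, on whose flat face $|u|\le C\eps_k$. The boundary estimate of Silvestre and Sirakov \cite{SS}, which needs no convexity, then gives
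\[
E_k\le C\theta^{1+\gamma}E_j+C\eps_k,\qquad d_j\approx d_k/\theta ,
\]
for a fixed $\gamma$ close to $1$. In any open set, the balls assigned to a given $j$ have total volume at most $C\theta d_j^n$. The terms $E_j$ therefore come back with the factor $C\theta^{1-(1-\gamma)p}$ and can be absorbed.

On a convex domain, $\eps_k$ is controlled by the curvature of the boundary times the slope of $u$. The exponent $2$ is critical here. It is reached because the slope decreases from one scale to the next in proportion to the curvature. This effect is known from the work of Li and Wang \cite{LW} on boundary differentiability and of Apushkinskaya and Nazarov \cite{AN} on the failure of the Hopf lemma.

Section 2 contains the geometric lemmas, and Section 3 the estimates near a flat boundary. In Section 4 we prove the general estimate and deduce Theorem \ref{main} and Corollary \ref{perron}. Theorems \ref{convex} and \ref{smooth} are proved in Sections 5 and 6.

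\bigskip
\noindent\textbf{Notation.}\\
1. Points are written $y=(y',y_n)$, and $e_n=(0,\dots,0,1)$.\\
2. $B_r(x)$ and $B'_r(x')$ are open balls in $\R^n$ and $\R^{n-1}$, and $\Omega_r(x)=\Omega\cap B_r(x)$. The center is dropped when it is the origin.\\
3. $B_r^+=B_r\cap\{y_n>0\}$ and $T_r=B_r\cap\{y_n=0\}$.\\
4. $d(x)=\dist(x,\partial\Omega)$.\\
5. $s=s(n,\lambda,\Lambda,p)$ is a fixed exponent in $(p_0,p)$, with $s>2$ if $p>2$.\\
6. $\gamma=1-\frac1{2p}$ and $\nu=n\Lambda/\lambda$.\\
7. $m(x,r)=\sup_{\Omega_r(x)}|u|$ and $\Phi(x,r)=r^{2-n/s}\|f\|_{L^s(\Omega_r(x))}$. Both increase with $r$.\\
8. $M_sh=(M|h|^s)^{1/s}$, where $M$ is the uncentered maximal operator and $h$ is extended by zero outside $\Omega$.

\section{Whitney decomposition}

In this section $\Omega$ is an arbitrary bounded open set. It is convenient to use balls instead of cubes.

\begin{lemma}\label{whitney}
There are points $x_k\in\Omega$ such that, with $d_k=d(x_k)$,

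$(i)$ the balls $Q_k=B_{d_k/100}(x_k)$ are disjoint, and the balls $B_{d_k/20}(x_k)$ cover $\Omega$;

$(ii)$ the overlap of the balls $B_{d_k/2}(x_k)$ is bounded in terms of $n$;

$(iii)$ for each $t>0$, only finitely many $k$ satisfy $d_k>t$.
\end{lemma}

\begin{proof}
Part $(i)$ is Vitali's covering lemma applied to the balls $B_{d(x)/100}(x)$. If $x\in B_{d_k/2}(x_k)$, then $\frac23d(x)\le d_k\le2d(x)$ and $Q_k\subset B_{2d(x)}(x)$. So $(ii)$ follows by comparing volumes, and so does $(iii)$.
\end{proof}

We fix these points, and choose $\bar x_k\in\partial\Omega$ with $|\bar x_k-x_k|=d_k$. Since $s<p$, the maximal theorem and H\"older's inequality give, for $1\le q\le p$,
\begin{equation}\label{max}
\sum_kd_k^n\inf_{Q_k}(M_sh)^q\le C\int_\Omega(M_sh)^q\le C|\Omega|^{1-q/p}\|h\|_{L^p(\Omega)}^q .
\end{equation}
We shall often combine this with the inequality
\begin{equation}\label{phimax}
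\Phi(x,r)\le Cr^2M_sf(y),\qquad y\in B_r(x).
\end{equation}

For $x\in\Omega$ and $K\ge1$, let $V_K(x)$ be the union of all open convex sets $P$ such that
\[
B_{d(x)/2}(x)\subset P\subset\Omega_{Kd(x)}(x).
\]
We think of $V_K(x)$ as the part of $\Omega$ that is visible from $B_{d(x)/2}(x)$. It is open and star-shaped with respect to that ball. It contains $B_{d(x)}(x)$ and increases with $K$. The next two lemmas show that visible sets share two properties of Lipschitz domains, whatever $\Omega$ is.

\begin{lemma}\label{layer}
For $x\in\Omega$ and $t>0$,
\[
\left|\{y\in V_4(x):d(y)\le t\,d(x)\}\right|\le Ct\,d(x)^n,
\]
where $C$ depends only on $n$.
\end{lemma}

\begin{proof}
Assume that $x=0$ and $d(x)=1$, and call the set $A$. Let $y\in V_4(0)$ and $0<\tau\le1$. By convexity, $B_{\tau/2}((1-\tau)y)\subset\Omega$. If also $(1-\tau)y\in A$, it follows that $\tau\le2t$, so the two points are at most $8t$ apart. Hence every ray from the origin meets $A\subset B_4$ in a set of diameter at most $8t$. Now integrate in polar coordinates.
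\end{proof}

\begin{lemma}\label{affine}
Let $v\in W^{2,p}(\Omega)\cap C(\Omega)$ and $K\ge1$. For each $k$ there is an affine function $l$ such that
\[
\sup_{V_K(x_k)}|v-l|\le Cd_k^2\inf_{Q_k}M_s(|D^2v|),
\]
where $C$ depends on $n$, $s$ and $K$.
\end{lemma}

\begin{proof}
Let $l$ be the first order Taylor polynomial of $v$ averaged over $B_{d_k/2}(x_k)$. Sobolev's integral representation on a set that is star-shaped with respect to a ball \cite[Section 4.2]{BS} gives
\[
|v(z)-l(z)|\le C(n,K)\int_{V_K(x_k)}|z-y|^{2-n}|D^2v(y)|\,dy,\qquad z\in V_K(x_k).
\]
Since $s>n/2$, H\"older's inequality bounds the right side by $Cd_k^{2-n/s}\|D^2v\|_{L^s(\Omega_{Kd_k}(x_k))}$, and the lemma follows.
\end{proof}

To measure flatness we use a two-sided version of the numbers of Jones \cite{J}. For $z\in\partial\Omega$ and $r>0$, let $\beta(z,r)$ be the least $b\in[0,1]$ for which some unit vector $e$ satisfies
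\[
B_r(z)\cap\{(y-z)\cdot e>br\}\subset\Omega_r(z)\subset\{(y-z)\cdot e>-br\}.
\]
Let $\tilde z\in\partial\Omega$ and $B_{\tilde r}(\tilde z)\subset B_r(z)$. Then $|(\tilde z-z)\cdot e|\le br$, and therefore
\begin{equation}\label{betamon}
\beta(\tilde z,\tilde r)\le2(r/\tilde r)\,\beta(z,r).
\end{equation}

\section{Preliminary results}

The first two lemmas are known. For Lemma \ref{abp} see \cite{E,CCKS,CS}, and for Lemma \ref{ss} see \cite[Lemma 4.1]{SS}.

\begin{lemma}\label{abp}
Let $U$ be a bounded open set, $w\in W^{2,s}_{\rm loc}(U)\cap C(\bar U)$ and $h\in L^s(U)$.

$(i)$ If $\Mp(D^2w)\ge-|h|$ in $U$, then
\[
\sup_Uw\le\sup_{\partial U}w+C(\diam U)^{2-n/s}\|h\|_{L^s(U)}.
\]

$(ii)$ If $U=B_1$, $\Mp(D^2w)\ge-|h|$ and $\Mm(D^2w)\le|h|$, then
\[
\|w\|_{C^\sigma(B_{1/2})}\le C\left(\|w\|_{L^\infty(B_1)}+\|h\|_{L^s(B_1)}\right).
\]
Here $C$ and $\sigma>0$ depend on $n,\lambda,\Lambda$ and $s$.
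\end{lemma}

\begin{lemma}\label{ss}
Let $\bar F=\bar F(M)$ satisfy (F1). Let $w\in C(\overline{B_{1/2}^+})$ be a viscosity solution of $\bar F(D^2w)=0$ in $B_{1/2}^+$, with $|w|\le1$ and $w=0$ on $T_{1/2}$. Then for some $c\in\R$,
\[
|w(y)-cy_n|\le C_*|y|^2\quad\text{in }B_{1/4}^+,
\]
where $C_*$ depends only on $n,\lambda$ and $\Lambda$.
\end{lemma}

We use Lemma \ref{abp}$(i)$ in the following form. Let $u$ solve \eqref{eq}, let $U\subset\Omega_r(x)$ be open, and let $\psi\in C^2(U)\cap C(\bar U)$. Then
\begin{equation}\label{comp}
\Mp(D^2\psi)\le0\text{ in }U,\quad|u|\le\psi\text{ on }\partial U\quad\Longrightarrow\quad|u|\le\psi+C\Phi(x,r)\text{ in }U.
\end{equation}
Indeed, $\Mp(D^2(\pm u-\psi))\ge-|f|$. Note also that $\Mm(D^2|y|^{-\nu})\ge0$ for $y\ne0$.

Conditions (F1) and (F2) are preserved by rigid motions and by multiplying $u$ by a positive constant. They are preserved by dilations if $R_0$ is dilated too. Equation \eqref{eq} is unchanged when an affine function is subtracted from $u$.

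\begin{lemma}\label{growth}
Let $u$ solve \eqref{eq}. Let $U\subset\Omega$ be open with $U\cap B_r\subset\{y_n>-br\}$, where $0\le b\le1$. If $|u|\le m_0$ in $U\cap B_r$ and $|u|\le\eps$ on $\partial U\cap B_r$, then
\[
|u(y)|\le C_1m_0\left(\frac{y_n}{r}+b\right)+\eps+C_1\Phi(0,r)\quad\text{in }U\cap B_{r/2},
\]
where $C_1$ depends on $n,\lambda,\Lambda$ and $s$.
\end{lemma}

\begin{proof}
Take $r=1$, fix $y\in U\cap B_{1/2}$, and put $t=y_n+b$. If $t\ge1/8$, the claim holds with $C_1=8$. Otherwise let $\zeta=y-(t+\frac18)e_n$. Then $\bar B_{1/4}(\zeta)\subset B_1$, and $\bar B_{1/8}(\zeta)$ does not meet $U$. Apply \eqref{comp} in $U\cap B_{1/4}(\zeta)$ with
\[
\psi(z)=\eps+m_0\frac{8^\nu-|z-\zeta|^{-\nu}}{8^\nu-4^\nu},
\]
and observe that $\psi(y)\le\eps+Cm_0t$.
\end{proof}

The next lemma is proved by a compactness argument of the kind used in \cite{SS,LZ}. It is the only place where (F2) is needed.

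\begin{lemma}\label{flat}
There is $\delta=\delta(n,\lambda,\Lambda,p)>0$ with the following property. Assume (F1) and (F2), let $u$ solve \eqref{eq}, and suppose that $B_R^+\subset\Omega$ and $|u|\le\eps$ on $T_R$. Put
\[
e(r)=\min_{c\in\R}\,\sup_{B_r^+}|u-cy_n|.
\]
Then
\begin{equation}\label{flatest}
e(r)\le C\left((r/R)^{1+\gamma}e(R)+\eps+\Phi(0,R)\right),\qquad0<r\le R,
\end{equation}
where $C$ is structural.
\end{lemma}

\begin{proof}
Fix $\theta_0\in(0,1/4)$ with $C_*\theta_0^2\le\frac12\theta_0^{1+\gamma}$. We claim that, for $\delta$ small and $C$ large,
\begin{equation}\label{onestep}
e(\theta_0r)\le\theta_0^{1+\gamma}e(r)+C(\eps+\Phi(0,r)),\qquad r\le R_1:=\min\{R,R_0\}.
\end{equation}
Suppose that this fails with $\delta=1/i$ and $C=i$ for every $i$. In each counterexample $e(r)\ge e(\theta_0r)>0$. Subtract the optimal multiple of $y_n$, and rescale so that $r=1$ and $e(1)=1$. We obtain solutions of $F_i(D^2w_i,\cdot)=f_i$ in $B_1^+$ with
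\[
|w_i|\le1,\qquad\sup_{T_1}|w_i|+\|f_i\|_{L^s(B_1^+)}\le\frac1i,\qquad\min_c\sup_{B^+_{\theta_0}}|w_i-cy_n|>\theta_0^{1+\gamma}.
\]
Along a subsequence, the operators $(F_i)_{B_1}$ of (F2) converge locally uniformly to an operator $\bar F$ satisfying (F1). The integrand in (F2) is uniformly bounded, so $F_i(M,\cdot)\to\bar F(M)$ in $L^s(B_1^+)$ for each $M$.

By Lemma \ref{abp}$(ii)$, we may assume that $w_i\to w$ locally uniformly in $B_1^+$. By Lemma \ref{growth}, $|w_i|\le C_1y_n+C/i$ in $B_{1/2}^+$. Hence the convergence is uniform in $B_{1/2}^+$, and $w$ vanishes continuously on $\overline{T_{1/2}}$.

Next, $w$ is a viscosity solution of $\bar F(D^2w)=0$. Indeed, let $P$ be a quadratic polynomial with $\bar F(D^2P)<0$. Then
\[
\Mp(D^2(w_i-P))\ge f_i-F_i(D^2P,\cdot)\ge-|f_i|-|F_i(D^2P,\cdot)-\bar F(D^2P)|,
\]
and the last expression tends to zero in $L^s$. By Lemma \ref{abp}$(i)$, $w-P$ has no strict local maximum. Minima are handled in the same way.

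Lemma \ref{ss} now gives $\sup_{B^+_{\theta_0}}|w-cy_n|\le\frac12\theta_0^{1+\gamma}$ for some $c$. This is a contradiction for large $i$, and \eqref{onestep} is proved.

Iterating \eqref{onestep} from $R_1$ gives \eqref{flatest}, because $e$ and $\Phi$ are monotone and $R/R_1\le\max\{1,\diam\Omega/R_0\}$.
\end{proof}

\section{$W^{2,p}$ estimate on arbitrary open sets}

All our results rest on the following theorem. It bounds $D^2u$ in terms of how well $|u|$ can be dominated by affine functions whose positivity sets stay inside $\Omega$.

\begin{thm}\label{general}
Assume (F1)--(F3). There are structural constants $K\ge4$ and $C$ with the following property. Let $u$ solve \eqref{eq}. Suppose that for each $k$ there are an affine function $l_k$ and a number $\eps_k\ge0$ such that
\begin{equation}\label{defect}
\{l_k>0\}\cap B_{Kd_k}(x_k)\subset\Omega\qquad\text{and}\qquad|u|\le l_k+\eps_k\quad\text{in }V_K(x_k).
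\end{equation}
Then, for $1\le q\le p$,
\begin{equation}\label{generalest}
\int_\Omega|D^2u|^q\le C\sum_kd_k^{n-2q}\eps_k^q+C|\Omega|^{1-q/p}\|f\|_{L^p(\Omega)}^q .
\end{equation}
\end{thm}

\begin{proof}
Let $\theta\in(0,1/100]$ be a constant to be fixed below, and put $K=4/\theta$. Define
\[
E_k=\min_{l\text{ affine}}\ \sup_{V_4(x_k)}|u-l|,\qquad\eta_k=\eps_k+\Phi(x_k,Kd_k).
\]
The key step is the following alternative.

\begin{lemma}\label{step}
For each $k$, either $E_k\le501\eps_k$, or there is an index $j=\pi(k)$ such that
\begin{equation}\label{parent}
0.9\,d_k\le\theta d_j\le1.1\,d_k,\qquad Q_k\subset V_4(x_j),
\end{equation}
and
\begin{equation}\label{recursion}
E_k\le C_2\left(\theta^{1+\gamma}E_j+\eta_k\right),
\end{equation}
where $C_2$ is structural and does not depend on $\theta$.
\end{lemma}

\begin{proof}
Write $d=d_k$, $l=l_k$, $\eps=\eps_k$ and $a=|Dl|$. Since $\bar x_k\notin\Omega$, \eqref{defect} gives $l(\bar x_k)\le0$. We distinguish two cases.

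(i) Suppose that $ad\le100\eps$. In $V_4(x_k)$ we have $|u|\le l+\eps\le5ad+\eps\le501\eps$, so $E_k\le501\eps$.

(ii) Suppose that $ad>100\eps$. Choose coordinates in which $l=ay_n$ and $x_k=he_n$. From $l(\bar x_k)\le0$ we get $h\le d$. Also $l\ge-\eps$ in $B_d(x_k)$ by \eqref{defect}, so $h\ge0.99d$. Therefore the convex set $\{y_n>0\}\cap B_{Kd}(x_k)$ contains $B_{d/2}(x_k)$. It lies in $\Omega$, and hence in $V_K(x_k)$. With $R=d/\theta$ we conclude that
\begin{equation}\label{halfball}
B_{2R}^+\subset\Omega,\qquad|u|\le\eps\quad\text{on }T_R .
\end{equation}

We now choose $j$. The point $Re_n$ satisfies $R\le d(Re_n)\le R-h+d\le1.01R$. Take $j$ with $|Re_n-x_j|<d_j/20$. Then $0.9R\le d_j\le1.1R$ and $|Re_n-x_j|\le0.06R$, so
\[
B_{d_j/2}(x_j)\subset B_{2R}^+\subset\Omega_{4d_j}(x_j).
\]
Thus $B_{2R}^+\subset V_4(x_j)$. Since $Q_k\subset B_{2R}^+$, this proves \eqref{parent}.

Let $\tilde l$ be an affine function with $|u-\tilde l|\le E_j$ in $V_4(x_j)$. By \eqref{halfball}, $|\tilde l|\le E_j+\eps$ on $T_R$. Writing $\tilde l(y)=\tilde l(y',0)+\tilde cy_n$, we get $|u-\tilde cy_n|\le2E_j+\eps$ in $B_R^+$. Apply Lemma \ref{flat} with $r=5d=5\theta R$, and note that $\Phi(0,R)\le\Phi(x_k,Kd)$. We obtain $c\in\R$ such that
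\begin{equation}\label{A}
\sup_{B_{5d}^+}|u-cy_n|\le A:=C\left(\theta^{1+\gamma}E_j+\eta_k\right),
\end{equation}
with $C$ structural and independent of $\theta$.

Since $V_4(x_k)\subset B_{5d}$, it remains to consider the points $y\in V_4(x_k)$ with $y_n\le0$. At such points $|u|\le ay_n+\eps$, so $|u|\le\eps$ and $|y_n|\le\eps/a$. Evaluating \eqref{A} at $x_k$ gives $|c|h\le A+ad+\eps$. Hence
\[
|u(y)-cy_n|\le\eps+\frac{A+ad+\eps}{0.99}\cdot\frac{\eps}{ad}\le A+3\eps .
\]
So $E_k\le A+3\eps$, which is \eqref{recursion}.
\end{proof}

We return to Theorem \ref{general}. Fix $j$. The balls $Q_k$ with $\pi(k)=j$ are disjoint. By \eqref{parent}, they lie in $\{y\in V_4(x_j):d(y)\le2\theta d_j\}$. Lemma \ref{layer} therefore gives
\begin{equation}\label{count}
\sum_{\pi(k)=j}d_k^n\le C\theta d_j^n .
\end{equation}
For $t>0$ let
\[
S(t)=\sum_{d_k>t}d_k^n\left(E_k/d_k^2\right)^q .
\]
This sum is finite by Lemma \ref{whitney}$(iii)$. If $\pi(k)=j$, then $d_j>d_k$, and \eqref{parent} and \eqref{recursion} give
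\[
E_k/d_k^2\le C\theta^{\gamma-1}E_j/d_j^2+C\eta_k/d_k^2 .
\]
Together with \eqref{count}, this yields
\[
S(t)\le C_3\theta^{1-(1-\gamma)q}S(t)+C\sum_kd_k^{n-2q}\eta_k^q ,
\]
where $C_3$ is structural and independent of $\theta$. We have $(1-\gamma)q\le1/2$. Fix $\theta$ so that $C_3\theta^{1/2}\le1/2$, absorb the first term, and let $t\to0$. Using \eqref{max} and \eqref{phimax}, we obtain
\begin{equation}\label{Esum}
\sum_kd_k^{n-2q}E_k^q\le C\sum_kd_k^{n-2q}\eps_k^q+C|\Omega|^{1-q/p}\|f\|_{L^p(\Omega)}^q .
\end{equation}

Finally, apply (F3) in $B_{d_k/2}(x_k)$ to $u-l$, where $l$ realizes $E_k$. With H\"older's inequality, this gives
\[
\int_{B_{d_k/4}(x_k)}|D^2u|^q\le Cd_k^{n-2q}E_k^q+Cd_k^{n(1-q/p)}\|f\|_{L^p(B_{d_k/2}(x_k))}^q .
\]
Sum over $k$. The first terms are controlled by \eqref{Esum}. The second terms add up to at most $C|\Omega|^{1-q/p}\|f\|^q_{L^p(\Omega)}$, by H\"older's inequality for series, Lemma \ref{whitney}$(ii)$ and $\sum_kd_k^n\le C|\Omega|$. This proves \eqref{generalest}.
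\end{proof}

From now on, $K$ is the constant of Theorem \ref{general}. We record two elementary facts.

First, if $g\in W^{2,p}(\Omega)\cap C(\bar\Omega)$, then by (F1) the function $u-g$ solves
\begin{equation}\label{subtract}
F(D^2(u-g),x)=\tilde f,\qquad\text{where }|\tilde f|\le|f|+C|D^2g| .
\end{equation}
Second, if $w\in W^{2,q}_{\rm loc}(\Omega)\cap C(\bar\Omega)$ vanishes on $\partial\Omega$, then
\begin{equation}\label{rolle}
\|w\|_{W^{2,q}(\Omega)}\le C(n,\diam\Omega)\|D^2w\|_{L^q(\Omega)} .
\end{equation}
To see this, intersect $\Omega$ with almost every line parallel to an axis, and apply Rolle's theorem on each component of the intersection.

\begin{proof}[Proof of Theorem \ref{main}]
Subtract $\underline u$ and put $v=\overline u-\underline u$. By \eqref{subtract}, we may assume that $|u|\le v$, where $v\in W^{2,p}(\Omega)\cap C(\bar\Omega)$ vanishes on $\partial\Omega$.

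Fix $t>0$ and $k$, and write $x=x_k$ and $d=d_k$. Lemma \ref{affine} gives an affine function $l$ with
\[
|v-l|\le\eta:=Cd^2\Big(t+\inf_{Q_k}M_s(|D^2v|)\Big)\quad\text{in }V_K(x).
\]
We claim that \eqref{defect} holds with $\eps_k=C\eta$.

(i) Suppose that $l(z)\le2\eta$ for some $z\in B_{d/2}(x)$. Since $v\ge0$, we have $l\ge-\eta$ in $B_{d/2}(z)$. Hence $|Dl|\le6\eta/d$, and so $|u|\le v\le(6K+9)\eta$ in $V_K(x)$. We take $l_k=0$.

(ii) Suppose that $l>2\eta$ in $B_{d/2}(x)$. We take $l_k=l-2\eta$, so that $|u|\le l_k+3\eta$ in $V_K(x)$. For $d\le r\le Kd$, consider the convex sets
\[
P_r=\{l_k>0\}\cap B_r(x).
\]
They contain $B_{d/2}(x)$, and $P_d\subset\Omega$. Let $r$ be the largest number in $[d,Kd]$ with $P_r\subset\Omega$. Then $P_r\subset V_K(x)$, so $v\ge\eta>0$ on $\bar P_r$. As $v=0$ on $\partial\Omega$, the compact set $\bar P_r$ lies in $\Omega$. For $r'>r$, convexity gives $P_{r'}\subset x+\frac{r'}r(P_r-x)$, and this set lies in $\Omega$ if $r'$ is close to $r$. Hence $r=Kd$, and the claim is proved.

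By \eqref{max},
\[
\sum_kd_k^{n-2p}\eps_k^p\le Ct^p|\Omega|+C\|D^2v\|^p_{L^p(\Omega)}.
\]
Apply Theorem \ref{general} with $q=p$ and let $t\to0$. This gives \eqref{mainest}, and $u\in W^{2,p}(\Omega)$ by \eqref{rolle}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{perron}]
$(i)$ A solution is both a subsolution and a supersolution. Conversely, let $\underline u,\overline u\in X$ have boundary values $g$ and satisfy $F(D^2\underline u,x)\ge f\ge F(D^2\overline u,x)$. By Lemma \ref{abp}$(i)$, $\underline u\le\overline u$.

Exhaust $\Omega$ by smooth open sets $\Omega^i\subset\subset\Omega$. By \cite{W}, equation \eqref{eq} has a solution $u_i\in W^{2,p}(\Omega^i)$ equal to $\underline u$ on $\partial\Omega^i$. Again by Lemma \ref{abp}$(i)$, $\underline u\le u_i\le\overline u$. By (F3), a subsequence converges to some $u$, locally uniformly and weakly in $W^{2,p}_{\rm loc}(\Omega)$. The limit is an $L^p$-viscosity solution that belongs to $W^{2,p}_{\rm loc}(\Omega)$, so it satisfies \eqref{eq} almost everywhere \cite[Section 3]{CCKS}. Since $\underline u\le u\le\overline u$, it is continuous on $\bar\Omega$. Theorem \ref{main} shows that $u\in X$.

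$(ii)$ Take $\overline u=v$ and $\underline u=-v$ in $(i)$, and use \eqref{mainest} together with $|f|\le C|D^2v|$.
\end{proof}

We also need a form of Theorem \ref{general} that refers to the shape of $\partial\Omega$. Put $N=2(K+1)$ and
\[
\beta_k=\beta(\bar x_k,Nd_k),\qquad m_k=m(\bar x_k,Nd_k).
\]

\begin{cor}\label{betacor}
Assume (F1)--(F3), and let $u$ solve \eqref{eq} with $u=0$ on $\partial\Omega$. Then, for $1\le q\le p$,
\[
\int_\Omega|D^2u|^q\le C\sum_kd_k^{n-2q}(\beta_km_k)^q+C|\Omega|^{1-q/p}\|f\|^q_{L^p(\Omega)},
\]
where $C$ is structural.
\end{cor}

\begin{proof}
Let $r=Nd_k$. Choose coordinates in which $\bar x_k=0$ and $e_n$ realizes $\beta_k$. Then $B_{Kd_k}(x_k)\subset B_{r/2}$. By Lemma \ref{growth} and the definition of $\beta_k$, condition \eqref{defect} holds with
\[
l_k=C_1m_k\left(\frac{y_n}{r}-\beta_k\right),\qquad\eps_k=2C_1\beta_km_k+C_1\Phi(\bar x_k,r).
\]
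Now apply Theorem \ref{general}, \eqref{max} and \eqref{phimax}.
\end{proof}

\section{$W^{2,2}$ estimate on convex domains}

In this section $\Omega$ is bounded and convex, $p>\max\{2,p_0\}$, and $u$ solves \eqref{eq} with $u=0$ on $\partial\Omega$. Recall that $s>2$. By \eqref{subtract}, \eqref{rolle} and Corollary \ref{betacor}, Theorem \ref{convex} follows from the estimate
\begin{equation}\label{goal}
\sum_kd_k^{n-4}\beta_k^2m_k^2\le C\int_\Omega(M_sf)^2
\end{equation}
and \eqref{max}. We first show that curvature reduces the slope of $u$ (compare \cite{LW,AN}).

\begin{lemma}\label{decay}
Suppose that $0\in\partial\Omega$, $\Omega\subset\{y_n>0\}$, and $|u|\le ay_n+b$ in $\Omega_{8r}$, where $a,b\ge0$. Then
\[
|u|\le\left((1-c_0\beta(0,r))a+\frac{Cb}{r}\right)y_n+\frac b{64}+C\Phi(0,8r)\quad\text{in }\Omega_r,
\]
where $c_0\in(0,1)$ and $C$ depend on $n,\lambda,\Lambda$ and $s$.
\end{lemma}

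\begin{proof}
Take $r=1$ and write $\Phi=\Phi(0,8)$. Let
\[
\psi_0=ay_n+\frac b{64}\left(|y'|^2+\nu(16y_n-y_n^2)\right).
\]
Then $\Mp(D^2\psi_0)\le0$, and $\psi_0\ge ay_n+b|y|^2/64$ in $\overline{B_8^+}$. By \eqref{comp}, $|u|\le\psi_0+C\Phi$ in $\Omega_8$. We improve this bound in two steps.

Let $h=\sup\{y_n:y\in B_1\setminus\Omega\}$. Then $\beta(0,1)\le h\le1$, and there is $\xi\in\bar B_1\setminus\Omega$ with $\xi_n=h$. Since $\Omega$ is convex, a closed half space with $\xi$ on its boundary misses $\Omega$. This half space contains a horizontal disc
\[
\Sigma=\{y:y_n=h,\ |y-\zeta|\le1\},\qquad\text{with }\zeta_n=h,\ |\zeta-\xi|=1 .
\]
Put $\hat\zeta=\zeta-\frac12e_n$ and
\[
U=\Omega\cap B_1(\hat\zeta)\cap\{y_n>h\},\qquad G(y)=2^{-\nu}\left(|y-\hat\zeta|^{-\nu}-1\right).
\]
Then $0\le G\le1$ and $\Mm(D^2G)\ge0$ in $U$. Since $\Sigma\cap\Omega=\emptyset$, each point of $\partial U$ lies either on $\partial B_1(\hat\zeta)$ or on $\partial\Omega\cap\{y_n\ge h\}$. In the first case $G=0$. In the second case $u=0$ and $\psi_0\ge ah\ge ahG$. So \eqref{comp} applies in $U$ to $\psi_0+C\Phi-ahG$. On the closure of $B^*=B_{1/8}(\zeta+\frac14e_n)$ we have $y_n>h$ and $G\ge c_1>0$. Hence
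\begin{equation}\label{gain}
|u|\le\psi_0-c_1ah+C\Phi\quad\text{in }\Omega\cap\overline{B^*}.
\end{equation}

Next, let $H$ solve $\Mm(D^2H)=0$ in $B_8^+\setminus\overline{B^*}$, with $H=0$ on $\partial B_8^+$ and $H=1$ on $\overline{B^*}$. It is $C^2$ in this open set by the Evans--Krylov theorem. Note that $B^*\subset B_3\cap\{y_n>1/8\}$. The maximum principle gives $H\le8y_n$. The Harnack inequality and the Hopf lemma give $H\ge c_2y_n$ in $B_1^+$, with $c_2=c_2(n,\lambda,\Lambda)>0$.

Let $c_3=\min\{c_1,1/8\}$ and $\psi=\psi_0+C\Phi-c_3ahH$. On $\partial\Omega\cap B_8$ we have $\psi\ge0$. On $\bar\Omega\cap\partial B_8$ we have $H=0$, so $|u|\le\psi$. On $\Omega\cap\overline{B^*}$ we have $|u|\le\psi$ by \eqref{gain}. Applying \eqref{comp} in $\Omega_8\setminus\overline{B^*}$, we find
\[
|u|\le\psi_0-c_2c_3ahy_n+C\Phi\quad\text{in }\Omega_1 .
\]
Since $\psi_0\le ay_n+\nu by_n/4+b/64$ in $\Omega_1$, the lemma follows.
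\end{proof}

\begin{lemma}\label{telescope}
Let $z\in\partial\Omega$ and $r_j=8^{-j}$. Then
\[
\sum_{j\ge1}\beta(z,r_j)\left(\frac{m(z,r_j)}{r_j}\right)^2\le CJ(z)^2,\qquad J(z):=m(z,1)+\sum_{j\ge0}\frac{\Phi(z,r_j)}{r_j},
\]
where $C$ depends on $n,\lambda,\Lambda$ and $s$.
\end{lemma}

\begin{proof}
Choose coordinates with $z=0$ and $\Omega\subset\{y_n>0\}$. Put $a_0=0$ and $b_0=m(0,1)$. By Lemma \ref{decay}, $|u|\le a_jy_n+b_j$ in $\Omega_{r_j}$, where
\[
a_j=(1-c_0\beta(0,r_j))a_{j-1}+\frac{Cb_{j-1}}{r_{j-1}},\qquad\frac{b_j}{r_j}=\frac18\,\frac{b_{j-1}}{r_{j-1}}+\frac{C\Phi(0,r_{j-1})}{r_{j-1}} .
\]
The second relation gives $\sum_jb_j/r_j\le CJ(0)$. Summing the first relation then gives
\[
a_i+c_0\sum_{j=1}^i\beta(0,r_j)a_{j-1}\le CJ(0)\quad\text{for all }i .
\]
Also $m(0,r_j)/r_j\le a_{j-1}+b_{j-1}/r_j$ and $\beta\le1$. So both $\sup_jm(0,r_j)/r_j$ and $\sum_j\beta(0,r_j)m(0,r_j)/r_j$ are at most $CJ(0)$. Multiply these two bounds.
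\end{proof}

We integrate this estimate against the curvature measure of the boundary.

\begin{lemma}\label{local}
Suppose that $0\in\partial\Omega$ and $\Omega_{8\rho}=B_{8\rho}\cap\{y_n>\varphi(y')\}$, where $\varphi$ is convex and $L$-Lipschitz in $B'_{8\rho}$. Let $N_1=(2L+3)N$, and let $I$ be the set of $k$ with $\bar x_k\in B_\rho$ and $N_1d_k\le\rho/8$. Then
\[
\sum_{k\in I}d_k^{n-4}\beta_k^2m_k^2\le C\rho^{n-4}\left(m(0,8\rho)+\Phi(0,8\rho)\right)^2,
\]
where $C$ depends on $n,\lambda,\Lambda,s,L$ and $N$.
\end{lemma}

\begin{proof}
Take $\rho=1$. Let $\mu=\Delta\varphi$. By convexity, $\mu$ is a nonnegative measure and $|D^2\varphi|\le C\mu$. Testing with a cutoff function gives
\begin{equation}\label{mugrowth}
\mu(B'_r(y'))\le Cr^{n-2},\qquad|y'|\le3,\ r\le2 .
\end{equation}

Let $k\in I$, $r=Nd_k$ and $G_k=B'_{2r}(\bar x_k')$. Two applications of the Poincar\'e inequality give an affine function $l$ with $\int_{G_k}|\varphi-l|\le Cr^2\mu(G_k)$. The function $\varphi-l$ is convex, so its supremum norm on $B'_r(\bar x'_k)$ is at most $Cr^{1-n}\int_{G_k}|\varphi-l|$ \cite[Section 6.3]{EG}. Using the hyperplane through $\bar x_k$ parallel to the graph of $l$, we get
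\[
\beta_k\le Cd_k^{2-n}\mu(G_k).
\]
Consequently,
\begin{equation}\label{fubini}
\sum_{k\in I}d_k^{n-4}\beta_k^2m_k^2\le C\int\sum_{k\in I}\beta_k\frac{m_k^2}{d_k^2}\,\chi_{G_k}\,d\mu .
\end{equation}

Write $z(y')=(y',\varphi(y'))$ and $Y=\{y'\in B_2':|z(y')|<2\}$. For $k\in I$, let $j(k)\ge1$ be the largest $j$ with $r_j\ge N_1d_k$. If $y'\in G_k$, then $|z(y')-\bar x_k|\le2(L+1)Nd_k$. Hence $y'\in Y$ and $B_{Nd_k}(\bar x_k)\subset B_{r_{j(k)}}(z(y'))$. By \eqref{betamon},
\[
\beta_k\le C\beta(z(y'),r_{j(k)}),\qquad m_k\le m(z(y'),r_{j(k)}).
\]
For fixed $y'$ and $j$, at most $C$ indices $k$ satisfy $y'\in G_k$ and $j(k)=j$. Indeed, the corresponding balls $Q_k$ are disjoint, have radii comparable to $r_j$, and lie in $B_{Cr_j}(z(y'))$. By Lemma \ref{telescope}, the integrand in \eqref{fubini} is therefore at most $CJ(z(y'))^2\chi_Y(y')$.

It remains to estimate $J$. We have $m(z(y'),1)\le m(0,8)$ on $Y$. For $r\le1$, Fubini's theorem and \eqref{mugrowth} give
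\[
\int_Y\Phi(z(y'),r)^s\,d\mu\le r^{2s-n}\int_{\Omega_3}|f(y)|^s\mu(B'_r(y'))\,dy\le Cr^{2s-2}\Phi(0,8)^s .
\]
Since $s>2$ and $\mu(Y)\le C$, it follows that
\[
\|J(z(\cdot))\|_{L^2(Y,\mu)}\le Cm(0,8)+C\sum_{j\ge0}r_j^{1-2/s}\Phi(0,8)\le C\left(m(0,8)+\Phi(0,8)\right).\qedhere
\]
\end{proof}

To make the final constant independent of the shape of $\Omega$, we introduce a local width. Let $\tau=(128\nu n^2)^{-1/2}$ and
\[
\ell(x)=\max_{y\in\bar\Omega}\left(d(y)-\tau|x-y|\right),\qquad x\in\bar\Omega .
\]
This function is nonnegative and $\tau$-Lipschitz. The domain is thin above the scale $\ell(x)$, and uniformly Lipschitz below it.

\begin{lemma}\label{width}
Let $z\in\partial\Omega$.

$(i)$ If $r>0$ and $r\ge\ell(z)$, then $m(z,r)\le Cr^2\inf_{B_r(z)}M_sf$, where $C$ depends on $n,\lambda,\Lambda$ and $s$.

$(ii)$ If $\ell(z)>0$, then the hypothesis of Lemma \ref{local} holds in suitable coordinates centered at $z$, with $\rho=\ell(z)/16$ and $L=4/\tau$.
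\end{lemma}

\begin{proof}
$(i)$ Let $R\ge r/\tau$. A ball contained in $\Omega_R(z)$ has radius at most $\ell(z)+\tau R\le2\tau R$. By John's ellipsoid theorem, the convex set $\Omega_R(z)$ lies in a slab, which in suitable coordinates is $\{|y_n|\le2n\tau R\}$. For $x\in\Omega_{R/2}(z)$, apply \eqref{comp} in $\Omega_{R/2}(x)$ with
\[
\psi(y)=\frac{4m(z,R)}{R^2}\left(|y-x|^2+\nu(4n^2\tau^2R^2-y_n^2)\right).
\]
Since $\psi(x)\le m(z,R)/8$, we obtain from \eqref{phimax} that
\[
\frac{m(z,R/2)}{(R/2)^2}\le\frac12\,\frac{m(z,R)}{R^2}+C\inf_{B_r(z)}M_sf .
\]
Iterate this over $R=2^ir/\tau$, $i\ge1$. As $u$ is bounded, we get $m(z,r/\tau)\le Cr^2\inf_{B_r(z)}M_sf$, and $(i)$ follows.

$(ii)$ Take $z=0$ and write $\ell=\ell(0)$. Choose $x$ with $d(x)=\ell+\tau|x|$, and put $x^*=\ell x/d(x)$. By convexity $B_\ell(x^*)\subset\Omega$, and $\ell\le|x^*|\le\ell/\tau$. Rotate so that $x^*=|x^*|e_n$, and define $\varphi(y')=\inf\{t:(y',t)\in\Omega\}$ for $|y'|<\ell$. This function is convex, with $\varphi(0)=0$ and $\varphi\le\ell/\tau$. Hence $|\varphi|\le\ell/\tau$, and $\varphi$ is $4/\tau$-Lipschitz in $B'_{\ell/2}$. Since $(y',|x^*|)\in\Omega$, a point $y\in B_{\ell/2}$ belongs to $\Omega$ exactly when $y_n>\varphi(y')$.
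\end{proof}

\begin{proof}[Proof of Theorem \ref{convex}]
We prove \eqref{goal}. Let $N_1$ be as in Lemma \ref{local}, with $L=4/\tau$.

First consider the indices with $\ell(\bar x_k)\le256N_1d_k$. Lemma \ref{width}$(i)$ with $r=256N_1d_k$ gives $m_k\le Cd_k^2\inf_{Q_k}M_sf$. Since $\beta_k\le1$, these indices contribute at most $C\int_\Omega(M_sf)^2$.

For the other indices we use Vitali's lemma. It gives points $z_i\in\partial\Omega$, with $\rho_i=\ell(z_i)/16>0$, such that the balls $B_{\rho_i/5}(z_i)$ are disjoint and the balls $B_{\rho_i}(z_i)$ cover $\{z\in\partial\Omega:\ell(z)>0\}$. If $\ell(\bar x_k)>256N_1d_k$, then $\bar x_k\in B_{\rho_i}(z_i)$ for some $i$. We then have $\ell(\bar x_k)\le17\rho_i$, so $N_1d_k\le\rho_i/8$. Thus $k$ belongs to the set $I_i$ that Lemma \ref{local} associates with $z_i$ and $\rho_i$. By Lemmas \ref{local} and \ref{width}, and by \eqref{phimax},
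\[
\sum_{k\in I_i}d_k^{n-4}\beta_k^2m_k^2\le C\rho_i^n\inf_{B_{\rho_i}(z_i)}(M_sf)^2\le C\int_{\Omega_{\rho_i/5}(z_i)}(M_sf)^2 .
\]
The last step uses $|\Omega_{\rho_i/5}(z_i)|\ge c\rho_i^n$, which follows from Lemma \ref{width}$(ii)$. Summing over $i$ completes the proof.
\end{proof}

\begin{re}\label{sharp}
$(i)$ Near a corner of opening $\vartheta\in(\pi/2,\pi)$ in a convex polygon, the solution of $\Delta u=-1$ with zero boundary values behaves like $r^{\pi/\vartheta}$ \cite[Chapter 4]{Gr}. Its Hessian is in $L^q$ only if $q<2/(2-\pi/\vartheta)$, and this bound tends to $2$ as $\vartheta\to\pi$. Prisms over such polygons give examples for $n\ge3$. So $L^2$ cannot be replaced by $L^q$ with $q>2$ in \eqref{convexest}.

$(ii)$ Let $\tilde n=1+(n-1)\lambda/\Lambda$ and $0<r<1/2$. Define a radial function on $B_1$ by $u(1)=0$, $u'(t)=-t$ for $t\le r$, and $u'(t)=-r^{\tilde n}t^{1-\tilde n}$ for $t\ge r$. Then
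\[
\Mp(D^2u)=-n\lambda\chi_{B_r},\qquad\|D^2u\|_{L^2(B_1)}\ge cr^{\tilde n}.
\]
Letting $r\to0$, we see that \eqref{convexest} fails for $p<n/\tilde n$, even in a ball. This threshold tends to $n$ as $\Lambda/\lambda\to\infty$.
\end{re}

\section{$W^{2,p}$ estimate on $C^{1,\alpha}$ and $W^{2-1/p,p}$ domains}

In this section constants may depend on $\Omega$. To say that $\partial\Omega\in W^{2-1/p,p}$ means that, near each boundary point and in suitable coordinates, $\Omega$ is the region above the graph of a function of this class.

\begin{proof}[Proof of Theorem \ref{smooth}$(i)$]
By \eqref{subtract} and \eqref{rolle}, we may assume that $g=0$, and it suffices to bound $D^2u$. Write $A=\|f\|_{L^p(\Omega)}$. By Lemma \ref{abp}$(i)$, $|u|\le CA$.

\smallskip
\emph{Case 1: $\partial\Omega\in C^{1,\alpha}$ with $\alpha>1-1/p$.} Here $\beta(z,r)\le Cr^\alpha$. Choose $\kappa\in(0,1)$ with $\alpha+\kappa>2-1/p$. Then choose $\theta\le1/2$ with $2C_1\theta\le\theta^\kappa$, and $r_1\le1$ such that $\beta(z,r)\le\theta$ for $r\le r_1$. Lemma \ref{growth} gives
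\[
m(z,\theta r)\le\theta^\kappa m(z,r)+C_1\Phi(z,r),\qquad z\in\partial\Omega,\ r\le r_1 .
\]
We take the $L^p(\partial\Omega)$ norm before iterating. By H\"older's inequality and Fubini's theorem,
\[
\int_{\partial\Omega}\Phi(z,r)^p\,d\mathcal H^{n-1}(z)\le Cr^{2p-n}\int_{\partial\Omega}\int_{\Omega_r(z)}|f|^p\,dy\,d\mathcal H^{n-1}(z)\le Cr^{2p-1}A^p .
\]
So the nondecreasing function $Z(r)=\|m(\cdot,r)\|_{L^p(\partial\Omega)}$ satisfies
\[
Z(r)\le CA,\qquad Z(\theta r)\le\theta^\kappa Z(r)+Cr^{2-1/p}A\quad\text{for }r\le r_1 .
\]
Since $2-1/p>\kappa$, iteration yields $Z(r)\le Cr^\kappa A$ for all $r>0$.

Now let $r\le\diam\Omega$, and consider the indices with $r/2<d_k\le r$. The sets $\partial\Omega\cap B_r(\bar x_k)$ have bounded overlap and surface measure at least $cr^{n-1}$. At each point $z$ of such a set, $m_k\le m(z,(N+1)r)$. Hence
\[
\sum_{r/2<d_k\le r}d_k^{n-2p}(\beta_km_k)^p\le Cr^{1+(\alpha-2)p}Z((N+1)r)^p\le Cr^{1+(\alpha+\kappa-2)p}A^p .
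\]
The last exponent is positive. Sum over $r=2^{-i}\diam\Omega$ and apply Corollary \ref{betacor} with $q=p$.

\smallskip
\emph{Case 2: $p>n$ and $\partial\Omega\in W^{2-1/p,p}$.} By the Sobolev embedding, $\partial\Omega\in C^{1,1-n/p}$. Also $\|f\|_{L^n(\Omega_r(z))}\le Cr^{1-n/p}A$. Under these conditions, \cite[Theorem 1.6]{LZ} gives a uniform pointwise $C^{1,\sigma}$ estimate at boundary points, for some $\sigma>0$ and for every solution of $\Mm(D^2u)\le f\le\Mp(D^2u)$ that vanishes on $\partial\Omega$. In particular, $|u|\le CA\,d$ in $\Omega$.

By Theorem \ref{main}, it suffices to find $v\in W^{2,p}(\Omega)\cap C(\bar\Omega)$ comparable to $d$. Let $\partial\Omega$ be the graph of $\varphi$ near a boundary point. By the trace theorem there is $\Psi\in W^{2,p}(\R^n)\subset C^1(\R^n)$ with $\Psi(y',0)=\varphi(y')$ and $\partial_t\Psi(y',0)=1$ locally. The map $(y',t)\mapsto(y',\Psi(y',t))$ is a local $C^1$ diffeomorphism of class $W^{2,p}$. By the chain rule, so is its inverse. The last component of the inverse is comparable to $d$ in $\Omega$ near the given point. A partition of unity now produces $v$.
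\end{proof}

\begin{proof}[Proof of Theorem \ref{smooth}$(ii)$]
Since $\Omega$ is Lipschitz, $U$ extends to a function in $W^{2,p}(\R^n)\subset C^{1,1-n/p}(\R^n)$. It is positive in $\Omega$ because $\lambda\Delta U\le-1$. We claim that $DU\ne0$ on $\partial\Omega$.

Fix a boundary point and take it as the origin. Let $L$ be the Lipschitz constant of $\Omega$. In suitable coordinates and for some $r>0$, the cone $\mathcal C=\{y_n>(L+1)|y'|\}$ satisfies $\overline{\mathcal C\cap B_r}\setminus\{0\}\subset\Omega$. The operator
\[
\mathcal L=\lambda\Delta_{y'}+\Lambda\partial_n^2
\]
satisfies $\mathcal LU\le\Mp(D^2U)<0$. The substitution $y_n=t\sqrt{\Lambda/\lambda}$ turns $\mathcal L$ into $\lambda\Delta$. It turns $\mathcal C$ into a circular cone, which increases to a half space as $\Lambda/\lambda\to\infty$. The positive homogeneous harmonic function that vanishes on the boundary of this cone has a degree $\sigma$ which tends to $1$. We take $\Lambda/\lambda$ so large that $\sigma<2-n/p$.

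Comparing $U$ with a small multiple of this function in $\mathcal C\cap B_r$, we get $U(he_n)\ge ch^\sigma$ for small $h>0$. If $DU(0)$ were zero, we would have $U(he_n)\le Ch^{2-n/p}$, a contradiction. This proves the claim.

Near each boundary point, the zero set of $U$ is therefore a $C^1$ hypersurface. It contains the Lipschitz hypersurface $\partial\Omega$, so the two agree locally, by invariance of domain. After a rotation, $y\mapsto(y',U(y))$ is a local $C^1$ diffeomorphism of class $W^{2,p}$, and so is its inverse. The boundary is the graph of the trace on $\R^{n-1}\times\{0\}$ of the last component of this inverse. By the trace theorem, $\partial\Omega\in W^{2-1/p,p}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} V. Adolfsson, $L^p$-integrability of the second order derivatives of Green potentials in convex domains, Pacific J. Math. 159 (1993), 201--225.

\bibitem{AN} D. E. Apushkinskaya, A. I. Nazarov, A counterexample to the Hopf--Oleinik lemma (elliptic case), Anal. PDE 9 (2016), 439--458.

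\bibitem{BS} S. C. Brenner, L. R. Scott, The Mathematical Theory of Finite Element Methods, 3rd ed., Springer, 2008.

\bibitem{C} L. A. Caffarelli, Interior a priori estimates for solutions of fully non-linear equations, Ann. of Math. 130 (1989), 189--213.

\bibitem{CCKS} L. A. Caffarelli, M. G. Crandall, M. Kocan, A. \'Swi\k{e}ch, On viscosity solutions of fully nonlinear equations with measurable ingredients, Comm. Pure Appl. Math. 49 (1996), 365--397.

\bibitem{CZ} A. P. Calder\'on, A. Zygmund, On the existence of certain singular integrals, Acta Math. 88 (1952), 85--139.

\bibitem{CFL} F. Chiarenza, M. Frasca, P. Longo, Interior $W^{2,p}$ estimates for nondivergence elliptic equations with discontinuous coefficients, Ricerche Mat. 40 (1991), 149--168.

\bibitem{CKLS} M. G. Crandall, M. Kocan, P.-L. Lions, A. \'Swi\k{e}ch, Existence results for boundary problems for uniformly elliptic and parabolic fully nonlinear equations, Electron. J. Differential Equations 1999, No. 24.

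\bibitem{CS} M. G. Crandall, A. \'Swi\k{e}ch, A note on generalized maximum principles for elliptic and parabolic PDE, in: Evolution Equations, Lecture Notes in Pure and Appl. Math. 234, Dekker, 2003, 121--127.

\bibitem{DL} J. Dong, X. Li, Boundary regularity for fully nonlinear singular elliptic equations, arXiv:2609.34238.

\bibitem{E} L. Escauriaza, $W^{2,n}$ a priori estimates for solutions to fully non-linear equations, Indiana Univ. Math. J. 42 (1993), 413--423.

\bibitem{EG} L. C. Evans, R. F. Gariepy, Measure Theory and Fine Properties of Functions, CRC Press, 1992.

\bibitem{Fr} S. J. Fromm, Potential space estimates for Green potentials in convex domains, Proc. Amer. Math. Soc. 119 (1993), 225--233.

\bibitem{Gr} P. Grisvard, Elliptic Problems in Nonsmooth Domains, Pitman, 1985.

\bibitem{Gu} B. Guan, The Dirichlet problem for a class of fully nonlinear elliptic equations, Comm. Partial Differential Equations 19 (1994), 399--416.

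\bibitem{J} P. W. Jones, Rectifiable sets and the traveling salesman problem, Invent. Math. 102 (1990), 1--15.

\bibitem{Ka} J. Kadlec, The regularity of the solution of the Poisson problem in a domain whose boundary is similar to that of a convex domain, Czechoslovak Math. J. 14 (1964), 386--393.

\bibitem{KL} R. Khandelwal, Z. Li, On the $W^{2,p}$ solvability for mixed boundary value problems, arXiv:2609.30090.

\bibitem{LLZ} D. Li, X. Li, K. Zhang, $W^{2,p}$ estimates for elliptic equations on $C^{1,\alpha}$ domains, arXiv preprint, January 2022.

\bibitem{LW} D. Li, L. Wang, Boundary differentiability of solutions of elliptic equations on convex domains, Manuscripta Math. 121 (2006), 137--156.

\bibitem{LZ} Y. Lian, K. Zhang, Boundary pointwise $C^{1,\alpha}$ and $C^{2,\alpha}$ regularity for fully nonlinear elliptic equations, J. Differential Equations 269 (2020), 1172--1191.

\bibitem{MS} V. G. Maz'ya, T. O. Shaposhnikova, Theory of Sobolev Multipliers, Springer, 2009.

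\bibitem{QT} W. Qiu, L. Tang, Global $W^{2,p}$ estimates for elliptic equations in the non-divergence form, arXiv:2110.04145.

\bibitem{SS} L. Silvestre, B. Sirakov, Boundary regularity for viscosity solutions of fully nonlinear elliptic equations, Comm. Partial Differential Equations 39 (2014), 1694--1717.

\bibitem{SmS} I. Smears, E. S\"uli, Discontinuous Galerkin finite element approximation of Hamilton--Jacobi--Bellman equations with Cordes coefficients, SIAM J. Numer. Anal. 52 (2014), 993--1016.

\bibitem{T} G. Talenti, Sopra una classe di equazioni ellittiche a coefficienti misurabili, Ann. Mat. Pura Appl. 69 (1965), 285--304.

\bibitem{W} N. Winter, $W^{2,p}$ and $W^{1,p}$-estimates at the boundary for solutions of fully nonlinear, uniformly elliptic equations, Z. Anal. Anwend. 28 (2009), 129--164.

\end{thebibliography}

\end{document}
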